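\documentclass[preprint, amsmath, amssymb, aps, pra]{revtex4-2}
\usepackage{hyperref}
\newcommand{\Mpl}{M_{\text{Pl}}}

\begin{document}

\title{Minimal Gauge Models for Quasi-Dirac Neutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quasi-Dirac neutrinos are obtained from a gauged $B-L$ symmetry with four singlet Weyl fermions and one scalar.
Every gauge invariant operator is included at a single cutoff, and no global symmetry is imposed.
The small parameter that sets the Dirac masses also sets the active--sterile splittings, which lie far below the solar bounds.
For a Planck scale cutoff, one model gives splittings of about $10^{-15}$, $10^{-20}$ and $10^{-19}$~eV$^2$.
Another contains a keV dark matter candidate whose mass fixes the size of the splittings.
Under stated power counting conditions, we prove that with one scalar fewer than four singlets never suffice, even for flavor dependent lepton charges.
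We also find all four-singlet charge assignments with three comparable Dirac masses.
\end{abstract}

\maketitle

\section{Introduction}

Oscillation experiments show that neutrinos have mass, but not whether lepton number is conserved.
If it is violated only slightly, neutrinos are quasi-Dirac \cite{QD,KL}.
Each mass eigenstate then becomes a pair of Majorana states with a small splitting $\delta m_i^2$, and oscillates into a sterile partner over long distances.
Solar data require \cite{dGHJ,AF}
\begin{equation}
 \delta m_1^2 < 1.5\times10^{-12}~\text{eV}^2 , \qquad \delta m_2^2 < 2\times10^{-11}~\text{eV}^2 \label{solar}
\end{equation}
at $2\sigma$, and a recent recast of XENONnT data lowers the first number to $5.9\times10^{-13}$~eV$^2$ \cite{Leone}.
Neutrino telescopes are sensitive to $10^{-21}$--$10^{-16}$~eV$^2$ \cite{Beacom,Carloni1,Carloni2}.

A model has to explain two hierarchies.
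The Dirac masses are some $10^{-13}$ of the weak scale, and Eq.~\eqref{solar} puts the Majorana masses at least seven orders of magnitude lower.
Fan and Liu \cite{FL} recently proposed to explain both by an Abelian gauge symmetry alone.
Their model has gauged $L_\mu-L_\tau$, six singlet fermions and four scalars.
Its Majorana masses of $10^{-5}$--$10^{-3}$~eV generically violate Eq.~\eqref{solar}, and it omits the Weinberg operator \cite{Weinberg}, which the symmetry allows.
Earlier, Babu \textit{et al.} \cite{Babu} obtained quasi-Dirac neutrinos in a left--right theory with an extra gauged $B-L$, whose breaking scale is adjusted to give the desired splitting.

In this paper both hierarchies come from one vacuum expectation value (VEV), with five new matter fields and no operator omitted.
We use the anomaly-free Froggatt--Nielsen \cite{FN} framework of Chen, de Gouv\^ea and Dobrescu \cite{CGD}, who built Dirac and Majorana models with three singlets.
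Exactly Dirac models with more singlets are found in Refs.~\cite{Gu,BR}.
The fermion charges of our first model are due to Patra, Rodejohann and Yaguna \cite{PRY}; they were used there and in Ref.~\cite{NB} for dark matter and Majorana neutrinos.
What is new here is the quasi-Dirac construction, its splittings, and the proof that its field content is minimal.

\section{The Model}

The Standard Model (SM) is extended by a gauged $\mathsf U(1)$, a singlet scalar $\varphi$ of charge $1$, and $K$ singlet fermions.
All fermions are left-handed Weyl spinors, and all charges are rational.
The Higgs doublet is made neutral by adding a multiple of hypercharge to the new charge.
The leptons are
\begin{equation}
 L_i(-a_i), \qquad e^{\text C}_i(a_i), \qquad N_\alpha(n_\alpha), \qquad i=1,2,3, \quad \alpha=1,\dots,K .
\end{equation}
Quark doublets have charge $\sum_i a_i/9$, and antiquark singlets have the opposite charge.
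This is the general assignment with universal quark charges and renormalizable masses for the charged fermions \cite{CGD}.
The anomaly conditions that remain are
\begin{equation}
 \sum_\alpha n_\alpha=\sum_i a_i , \qquad \sum_\alpha n_\alpha^3=\sum_i a_i^3 . \label{anom}
\end{equation}

All gauge invariant operators are present, with generic coefficients of order one and a cutoff $M\leqslant\Mpl=1.22\times10^{19}$~GeV.
Write $\langle H^0\rangle=v=174$~GeV, $\langle\varphi\rangle=u\gg v$ and $\epsilon=u/M$.
The operators $LHLH$, $LHN$ and $NN$, multiplied by the necessary power of $\varphi/M$ or $\varphi^*/M$, give the tree-level mass matrix
\begin{equation}
 \mathcal M=\begin{pmatrix}\mathcal A&\mathcal D\\ \mathcal D^{\text T}&\mathcal R\end{pmatrix},\qquad
 \begin{aligned}
 \mathcal A_{ij}&=c^L_{ij}\,(v^2/M)\,\epsilon^{|a_i+a_j|},\\
 \mathcal D_{i\alpha}&=y_{i\alpha}\,v\,\epsilon^{|a_i-n_\alpha|},\\
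 \mathcal R_{\alpha\beta}&=c_{\alpha\beta}\,M\,\epsilon^{|n_\alpha+n_\beta|}.
 \end{aligned} \label{mass}
\end{equation}
The exponent of an entry is called its order, and the entry vanishes unless this is an integer.
Kinetic mixing among fermions, such as $\epsilon^{|n_\alpha-n_\beta|}$ for singlets, is removed by field redefinitions.
By the triangle inequality, these change only the coefficients in Eq.~\eqref{mass}.

For our models we take $K=4$ and $a_i=a>0$, so that the symmetry is $B-L$.
Let two singlets have Dirac masses of order $d\geqslant1$, with $n_1=a+d$ and $n_2=a-d$.
Equation \eqref{anom} becomes $n_3+n_4=a$ and $n_3^3+n_4^3=a^3-6ad^2$, that is,
\begin{equation}
 n_3+n_4=a, \qquad n_3n_4=2d^2 . \label{family}
\end{equation}
The Dirac orders of $N_3$ and $N_4$ are then $n_4$ and $n_3$, respectively.
We choose $d\leqslant n_4\leqslant n_3$, so that neither is below $d$.

Majorana masses for the neutrinos require $2a$ to be an integer.
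Then $2n_4$ is a rational root of $z^2-2az+8d^2$, and hence a divisor of $8d^2$ lying between $2d$ and $2\sqrt2\,d$.
For $d\leqslant3$ the only possibilities are $n_4=d$, and $n_4=4$ with $d=3$.
They give
\begin{align}
 \text{Model A:}&\quad d=1, & a&=3, & n&=(4,\,2,\,2,\,1), \label{A}\\
 \text{Model B:}&\quad d=3, & a&=\tfrac{17}{2}, & n&=\bigl(\tfrac{23}{2},\,\tfrac{11}{2},\,\tfrac92,\,4\bigr), \label{B}
\end{align}
together with copies of Model A whose fermion charges are multiplied by $d$.
The copies have the same mass matrix with $\epsilon$ replaced by $\epsilon^d$.
The $B-L$ charges are obtained on dividing by $a$.

\subsection{Neutrinos}

We first need the splitting formula \cite{KL} with an estimate of its error.
Consider three singlets and set $\mathcal A=0$.
Choose unitary matrices with $U^{\text T}\mathcal DV=\operatorname{diag}(m_1,m_2,m_3)$, and put $B=V^{\text T}\mathcal RV$.
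If $B$ is diagonal, $\mathcal M$ separates into the blocks $\bigl(\begin{smallmatrix}0&m_i\\ m_i&B_{ii}\end{smallmatrix}\bigr)$.
The two singular values $m_i^\pm$ of such a block have product $m_i^2$ and difference $|B_{ii}|$.

The other entries of $B$ are controlled by a known bound \cite{quad}.
Let a Hermitian matrix have two diagonal blocks whose spectra are a distance $\Delta$ apart, and an off-diagonal block $E$.
Then deleting $E$ moves each ordered eigenvalue by at most $\|E\|^2/\Delta$.
This also applies to masses, because $\pm$ the singular values of $\mathcal M$ are the eigenvalues of $\bigl(\begin{smallmatrix}0&\mathcal M\\ \mathcal M^\dagger&0\end{smallmatrix}\bigr)$.
We use it twice to separate the three pairs.
With $\rho=\max_{i\ne j}|B_{ij}|$, $\Delta=\min_{i\ne j}|m_i-m_j|$ and $\|B\|\ll\Delta$, the result is
\begin{equation}
 m_i^+-m_i^-=|B_{ii}|+\mathcal O(\rho^2/\Delta)+\mathcal O(\|\mathcal A\|), \qquad \delta m_i^2\simeq 2m_i|B_{ii}| . \label{split}
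\end{equation}
The term in $\mathcal A$ follows from Weyl's inequality, and the second formula holds for $|B_{ii}|\ll m_i$.
Numbers below are for normal ordering with $m_3=0.05$~eV, and $y$ is defined by $m_3=yv\epsilon^d$.

\medskip\noindent\textit{Model A.}
Leaving out the coefficients, each row of $\mathcal D$ is $v(\epsilon,\epsilon,\epsilon,\epsilon^2)$, and
\begin{equation}
 \mathcal R\sim M\begin{pmatrix}\epsilon^8&\epsilon^6&\epsilon^6&\epsilon^5\\ \epsilon^6&\epsilon^4&\epsilon^4&\epsilon^3\\ \epsilon^6&\epsilon^4&\epsilon^4&\epsilon^3\\ \epsilon^5&\epsilon^3&\epsilon^3&\epsilon^2\end{pmatrix},\qquad \mathcal A\sim\frac{v^2}{M}\epsilon^6 .
\end{equation}
A rotation of the singlets by angles of order $\epsilon$ makes $\mathcal R$ block diagonal.
It isolates a state $\chi\simeq N_4$ of mass $m_\chi\simeq|c_{44}|M\epsilon^2$.
The remaining $3\times3$ block is $M\epsilon^4[\hat c+\mathcal O(\epsilon^2)]$, where the only nonzero entries of $\hat c$ are
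\begin{equation}
 \hat c_{\alpha\beta}=c_{\alpha\beta}-\frac{c_{\alpha4}c_{\beta4}}{c_{44}}, \qquad \alpha,\beta\in\{2,3\}.
\end{equation}

After the rotation, $\chi$ couples only to the active neutrinos, through entries of size $v\epsilon^2$.
Since $m_\chi/m_3\sim u/v\gg1$, the bound above applies.
Deleting these entries moves the masses by $\mathcal O(v^2\epsilon^2/M)$, which is a fraction $v^2/u^2$ of $M\epsilon^4$.
The three light singlets have the Dirac matrix $v\epsilon\,[y_{i\alpha}+\mathcal O(\epsilon^2)]$.
It is an unrestricted $3\times3$ matrix, so it can reproduce the observed masses and mixing, with large angles being typical \cite{anarchy}.
Equation \eqref{split} gives
\begin{equation}
 \delta m_i^2=2\xi_i\,m_iM\epsilon^4=\frac{2\xi_i}{|c_{44}|^2}\,\frac{m_i\,m_\chi^2}{M}, \qquad \xi_i=\bigl|(V^{\text T}\hat c\,V)_{ii}\bigr| . \label{splitA}
\end{equation}
The relative corrections are of order $\epsilon^2$, $v^2/u^2$ and $M\epsilon^4/\Delta$.

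\medskip\noindent\textit{Model B.}
Here $\chi=N_4$ has integer charge, while all other neutral fermions have half-integer charge.
It therefore does not mix with them, and $m_\chi=|c_{44}|M\epsilon^8$.
For $N_{1,2,3}$,
\begin{equation}
 \mathcal D=v\epsilon^3\,(Y,\ \epsilon\,\boldsymbol y),\qquad
 \mathcal R\sim M\begin{pmatrix}\epsilon^{23}&\epsilon^{17}&\epsilon^{16}\\ \epsilon^{17}&\epsilon^{11}&\epsilon^{10}\\ \epsilon^{16}&\epsilon^{10}&\epsilon^{9}\end{pmatrix},\qquad \mathcal A\sim\frac{v^2}{M}\epsilon^{17},
\end{equation}
where $Y$ is an unrestricted $3\times2$ matrix and $\boldsymbol y$ is a column.
Two masses and the whole mixing matrix can again be fitted, and the third mass is smaller by a factor $\epsilon$.

Write $\boldsymbol y=Y\boldsymbol s+\boldsymbol y_\perp$ with $Y^\dagger\boldsymbol y_\perp=0$.
Then
\begin{equation}
 \mathcal D^\dagger\mathcal D=v^2\epsilon^6\begin{pmatrix}Y^\dagger Y&\epsilon\,Y^\dagger Y\boldsymbol s\\ \epsilon\,\boldsymbol s^\dagger Y^\dagger Y&\epsilon^2|\boldsymbol y|^2\end{pmatrix}.
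\end{equation}
Let $\boldsymbol w_2$ and $\boldsymbol w_3$ be the unit eigenvectors of $Y^\dagger Y$, and let $\zeta_i=\boldsymbol s^\dagger\boldsymbol w_i$.
Up to relative corrections of order $\epsilon^2$, the columns of $V$ are
\begin{equation}
 V_1=\begin{pmatrix}-\epsilon\boldsymbol s\\1\end{pmatrix},\qquad V_i=\begin{pmatrix}\boldsymbol w_i\\ \epsilon\zeta_i\end{pmatrix}\quad(i=2,3),
\end{equation}
and $m_1=v\epsilon^4|\boldsymbol y_\perp|$.
It follows that $B_{11}=c_{33}M\epsilon^9$, that $\rho=\mathcal O(M\epsilon^{10})$, and that $B_{22}$ and $B_{33}$ are of order $M\epsilon^{11}$.
Explicitly,
\begin{equation}
\begin{aligned}
 \delta m_1^2&=2|c_{33}|\,|\boldsymbol y_\perp|\,vM\epsilon^{13},\\
 \delta m_i^2&=2m_iM\epsilon^{11}\,\bigl|c_{22}w_{i2}^2+2c_{23}w_{i2}\zeta_i+c_{33}\zeta_i^2\bigr| \qquad(i=2,3),
\end{aligned} \label{splitB}
\end{equation}
where $w_{i2}$ is the second component of $\boldsymbol w_i$.
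For $M=\Mpl$ and $y=1$, the error $\rho^2/\Delta$ is below $10^{-25}$~eV, compared with $M\epsilon^{11}\simeq10^{-18}$~eV.
All three pairs are quasi-Dirac, since $|B_{11}|/m_1\sim10^{-4}$.

Table~\ref{tab} evaluates Eqs.~\eqref{splitA} and \eqref{splitB}.
The solar bounds are met in every case.

\begin{table}[h]
\caption{Scales for $M=\Mpl$, $m_2=8.7$~meV and $m_3=50$~meV. The factors $\xi_i$, $|c_{44}|$ and the moduli in Eq.~\eqref{splitB} are set to one, so the entries are orders of magnitude. In Model A, $m_1$ is an input.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & A, $y=1$ & A, $y=0.15$ & B, $y=1$\\ \hline
$\epsilon$ & $2.9\times10^{-13}$ & $1.9\times10^{-12}$ & $6.6\times10^{-5}$\\
$u$ (GeV) & $3.5\times10^{6}$ & $2.3\times10^{7}$ & $8\times10^{14}$\\
$m_\chi$ & $1$ keV & $45$ keV & $4\times10^{-6}$ eV\\
$m_1$ (eV) & $10^{-3}$ & $10^{-3}$ & $3\times10^{-6}$\\
$\delta m_1^2$ (eV$^2$) & $2\times10^{-25}$ & $3\times10^{-22}$ & $2\times10^{-15}$\\
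$\delta m_2^2$ (eV$^2$) & $1\times10^{-24}$ & $3\times10^{-21}$ & $2\times10^{-20}$\\
$\delta m_3^2$ (eV$^2$) & $8\times10^{-24}$ & $2\times10^{-20}$ & $1\times10^{-19}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

It is worth seeing why $L_\mu-L_\tau$ cannot do the same.
Under that symmetry $L_eHL_eH$ and $L_\mu HL_\tau H$ are neutral, whatever singlet fermions and scalars are added.
In general the first-order splitting is $2m_i|(U^{\text T}\mathcal AU)^*_{ii}+B_{ii}|$ \cite{KL}, and these two operators alone give
\begin{equation}
 \delta m_2^2=\frac{2m_2v^2}{M}\,\bigl|c^L_{ee}U_{e2}^2+2c^L_{\mu\tau}U_{\mu2}U_{\tau2}\bigr|,\qquad \frac{2m_2v^2}{M}>4\times10^{-8}~\text{eV}^2 .
\end{equation}
Even at $M=\Mpl$, Eq.~\eqref{solar} needs a suppression or cancellation at the level of $10^{-3}$.
At the cutoff $10^{14}$~GeV of Ref.~\cite{FL}, $v^2/M=0.3$~eV exceeds the Dirac masses.

\subsection{Minimality}

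We now return to arbitrary $a_i$ and $K$, and count powers of $\epsilon$ with generic coefficients.
A charge assignment is called \emph{natural quasi-Dirac}, with $r=2$ or $3$ leading pairs, if the following conditions hold.
\begin{enumerate}
\item[(i)] The lowest order $d$ in $\mathcal D$ is at least $1$, and it sets the neutrino mass scale $m\sim v\epsilon^d$.
\item[(ii)] Any two doublets couple at order $d$ to a common singlet.
\item[(iii)] The order $d$ part of $\mathcal D$ has rank at least $r$, and $\mathcal R$ has at least $r$ singular values much smaller than $m$.
\item[(iv)] The numbers $2a_i$ are integers.
\end{enumerate}

Condition (i) forbids a renormalizable neutrino Yukawa coupling.
Condition (ii) expresses the observed mixing.
In the charged lepton mass basis, each off-diagonal element of $\mathcal D\mathcal D^\dagger$ is measured to be about a tenth of $|\Delta m_{31}^2|$ or more \cite{PDG}, and at leading order the charged lepton masses mix only doublets of equal charge.
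Condition (iii) supplies $r$ light sterile partners.
If (iv) fails, the unbroken discrete gauge symmetry acts on the leptons by a non-real phase, and neutrinos are exactly Dirac.
Models A and B satisfy all four conditions, with $r=3$ and $r=2$.

In the rest of this subsection, charges are measured in units of $d$, so $\varphi$ has charge $1/d$.
By (iii), the order $d$ part of $\mathcal D$ has a nonzero $r\times r$ minor.
After relabeling, therefore,
\begin{equation}
 n_i=a_i+\sigma_i,\qquad \sigma_i=\pm1,\qquad 1\leqslant i\leqslant r .
\end{equation}
By (ii), any two $a_i$ differ by $0$ or $\pm2$.
We write $(a_1,a_2,a_3)=(a+2k,\,a+2l,\,a)$.
Up to exchanging the first two labels, the possibilities are
\begin{equation}
 (k,l)=(0,0),\ (0,1),\ (1,1),\ (0,-1),\ (-1,-1). \label{kl}
\end{equation}
The overall sign of the charges is a convention.

\medskip\noindent\textbf{Theorem 1.}
\textit{There is no natural quasi-Dirac assignment with $K\leqslant3$.}

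\medskip\noindent\textit{Proof.}
It suffices to take $r=2$.
The case $K=2$ is included by setting $n_3=0$ in Eq.~\eqref{anom}.

Suppose first that $\sigma_1=1$ and $\sigma_2=-1$.
The linear condition gives $n_3=a_3$, which for $K=3$ contradicts (i).
For $K=2$ the cubic condition becomes $(a_1+a_2)(a_1-a_2+1)=0$.
Since $a_1-a_2$ is even, $a_1=-a_2$.
Then $n_1=-n_2$, so both singlets have mass of order $M$, contrary to (iii).

Otherwise we may take $\sigma_1=\sigma_2=1$.
Now $n_3=a-2$, and the cubic condition is $a_1^2+a_1+a_2^2+a_2=2a^2-4a+2$.
Its solution is
\begin{equation}
 a=\frac{1-(k+l)-2(k^2+l^2)}{3+2(k+l)} .
\end{equation}
For the list \eqref{kl} this gives $a=\frac13,\,-\frac25,\,-\frac57,\,0,\,1$.
None of these equals $2$, so $K=2$ is excluded.
For $K=3$, the last two cases have $n_3=a_2$ and contradict (i).
The first three are
\begin{equation}
\begin{aligned}
 (a_i;n_\alpha)&=\tfrac13(1,1,1;\ 4,4,-5), & n_2+n_3&=-\tfrac13,\\
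 (a_i;n_\alpha)&=\tfrac15(-2,8,-2;\ 3,13,-12), & n_2+n_3&=\tfrac15,\\
 (a_i;n_\alpha)&=\tfrac17(9,9,-5;\ 16,16,-19), & n_2+n_3&=-\tfrac37 .
\end{aligned}
\end{equation}
Condition (iv) forces $d$ to be divisible by $3$, $5$ and $7$, respectively.
Hence $\mathcal R_{23}$ is allowed.
Its order is below $d$ and below the orders of $\mathcal R_{22}$ and $\mathcal R_{33}$.
The $2$--$3$ submatrix of $\mathcal R$ thus has two singular values close to $|\mathcal R_{23}|\gg m$.
Singular values of a submatrix bound those of the full matrix from below, so at most one singlet is light.
This contradicts (iii). \hfill$\square$

\medskip\noindent\textbf{Theorem 2.}
\textit{Up to permutations and overall sign, a natural quasi-Dirac assignment with $K=4$ and $r=3$ has $(a_i;n_\alpha)$ equal to one of}
\begin{equation}
 (3,3,3;\ 1,2,2,4),\qquad (4,6,6;\ 1,3,5,7),\qquad (2,2,4;\ -1,3,3,3). \label{list}
\end{equation}
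\textit{In particular, Model A, with its rescaled copies, is the only flavor universal one.}

\medskip\noindent\textit{Proof.}
The linear condition gives $n_4=-\sum_i\sigma_i$, and we fix the sign so that $n_4=3$ or $1$.
With $C_i=2a_i+\sigma_i$ one has $n_i^3-a_i^3=\sigma_i(3C_i^2+1)/4$.
The cubic condition is therefore
\begin{equation}
 3\sum_i\sigma_iC_i^2=n_4-4n_4^3 .
\end{equation}

If $n_4=3$, all $\sigma_i=-1$ and $\sum_iC_i^2=35$.
The $C_i$ are $(C,C,C)$ or a permutation of $(C,C,C\pm4)$.
So $3C^2=35$ or $3C^2\pm8C-19=0$, and neither has a rational root.

If $n_4=1$, take $\sigma=(-1,-1,1)$.
Then $C_1^2+C_2^2-C_3^2=1$, or
\begin{equation}
 (2a+4k+4l-3)^2=8(2k-1)(2l-1)+1 .
\end{equation}
For the list \eqref{kl} the right side is $9,\,-7,\,9,\,25,\,73$.
The rational solutions are $a=3,0$ for $(0,0)$, $a=-4,-1$ for $(1,1)$, and $a=6,1$ for $(0,-1)$.
The values $a=0,-1,1$ give $n=(-1,-1,1,1)$, $(0,0,0,1)$ and $(0,-2,2,1)$.
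In each of these at least three singlets have mass of order $M$, contrary to (iii).
The other three values give Eq.~\eqref{list}. \hfill$\square$

\medskip
In the second assignment of Eq.~\eqref{list}, the light singlets have Majorana masses of at most order $M(m/v)^6\lesssim10^{-47}$~eV, which are unobservable.
In the third, two singlets have mass of order $M(m/v)^2$, so (iii) holds only if $M\ll v^2/m\simeq6\times10^{14}$~GeV.

For universal charges, extra scalars do not reduce the total number of fields.
With two singlets, Eq.~\eqref{anom} gives $(n_1-n_2)^2=-5a^2/3$, so $a=0$ and both singlets are heavy.
With three singlets, Theorem 1 calls for a second scalar.
Five new matter fields is thus the minimum, and both models attain it.

\subsection{Gauge Interactions}

Normalize the charge to $B-L$, with gauge boson $X$ and coupling $g$.
The phase of $\varphi$ is eaten, so there is no Goldstone boson.
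The gauge boson mass and the low energy interaction are
\begin{equation}
 m_X=g\Lambda,\qquad \Lambda=\frac{\sqrt2\,u}{a},\qquad \mathcal L_{\text{eff}}=-\frac{1}{2\Lambda^2}J_\mu J^\mu , \label{fourF}
\end{equation}
where $J_\mu$ is the $B-L$ current.
For $M=\Mpl$ and $y=1$, $\Lambda$ is $1.7\times10^6$~GeV in Model A and $1.3\times10^{14}$~GeV in Model B.

\subsection{Landau Pole}

Including kinetic mixing with hypercharge, the matrix $\mathcal K$ of inverse squared Abelian couplings obeys $\mathrm d\mathcal K/\mathrm d\ln\mu=-b/(8\pi^2)$ at one loop.
Each Weyl fermion contributes $2/3$ of the product of its charges to $b$, and each complex scalar contributes $1/3$.
The SM fermions have $\sum(B-L)^2=13$ and $\sum Y(B-L)=8$, so
\begin{equation}
 b_{YY}=\frac{41}{6},\qquad b_{YX}=\frac{16}{3},\qquad b_{XX}=\frac{26}{3}+\frac{2\sum_\alpha n_\alpha^2+1}{3a^2}.
\end{equation}
This gives $b_{XX}\simeq10.6$ in Model A and $10.5$ in Model B.

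Start at $10^6$~GeV with $g_Y^{-2}\simeq7.0$ and no mixing.
At $\Mpl$ one finds $\mathcal K_{YY}\simeq4.4$, $\mathcal K_{YX}\simeq-2.0$ and $\mathcal K_{XX}\simeq g^{-2}-4.0$.
This matrix is positive definite for $g\leqslant0.4$, and by linearity so is $\mathcal K$ at all intermediate scales.
For such couplings there is no Landau pole below the cutoff.
Model B runs over a shorter interval and is less constrained.

\section{Phenomenology Analysis}

We take $M=\Mpl$ throughout this section.

\subsection{Active--Sterile Oscillations}

Over astrophysical distances the flavor conversion probability is \cite{KL,Beacom}
\begin{equation}
 P_{\ell\ell'}=\sum_i|U_{\ell i}|^2|U_{\ell' i}|^2\cos^2\phi_i,\qquad
 \phi_i=\frac{\delta m_i^2L}{4E}\simeq0.39\,\frac{\delta m_i^2}{10^{-18}~\text{eV}^2}\,\frac{L}{\text{Gpc}}\,\frac{100~\text{TeV}}{E}.
\end{equation}
Consider Model B with sources at about $1$~Gpc and energies of $0.1$--$10$~PeV.
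The phase $\phi_1$ is large and averages out, while $\phi_2$ and $\phi_3$ are small.
Half of the $\nu_1$ flux becomes sterile, which is one of the patterns studied in Ref.~\cite{Beacom}.
Pion decay populates the three mass states almost equally, so the electron fraction at Earth is
\begin{equation}
 f_e\simeq\frac{1-|U_{e1}|^2/2}{5/2}\simeq0.26
\end{equation}
instead of $0.33$.
This value is insensitive to the unknown coefficients as long as the phases stay in these regimes.
The $\nu_3$ flux begins to oscillate below about $10$~TeV.

Existing analyses of IceCube \cite{Carloni2} and SN1987A \cite{SN} data disfavor narrow intervals of a common splitting, starting near $5\times10^{-19}$ and $3\times10^{-20}$~eV$^2$, respectively.
Our splittings are unequal and uncertain by factors of order one or more.
A dedicated fit would be needed to apply these limits, and we have not performed one.

\subsection{Laboratory Constraints}

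The scale $\Lambda$ is far above the LEP limit of about $6$~TeV \cite{Carena}.
The $X$ couplings to charged fermions are flavor universal.
Dimension-six proton decay operators are allowed, but they are Planck suppressed.
The lepton number violating masses of the light neutrinos are below $10^{-9}$~eV, so an observation of neutrinoless double beta decay would exclude both models.

\subsection{Cosmological Consideration}

Assume that the $\mathsf U(1)$ is broken during inflation and is not restored, so that there are no cosmic strings.
Assume also sudden reheating to a temperature $v\lesssim T_R\ll m_X$.
The singlets are then produced by freeze-in through Eq.~\eqref{fourF}, as in Refs.~\cite{KS,EKU}.
We neglect kinetic mixing in the following estimates.

For Weyl fermions of $B-L$ charges $q_f$ and $q_\alpha=n_\alpha/a$, the cross section for $f\bar f\to N_\alpha\bar N_\alpha$ is $q_f^2q_\alpha^2s/(12\pi\Lambda^4)$.
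Averaging over Fermi--Dirac distributions and using $\sum q_f^2=13$ gives the reaction rate per volume
\begin{equation}
 \gamma_\alpha=\frac{26\,q_\alpha^2}{9\pi\Lambda^4}\Bigl(\frac{7\pi^2}{240}\Bigr)^2T^8 .
\end{equation}
With entropy density $s_R$ and Hubble rate $H_R$ at $T_R$, and $g_*=106.75$, the yield is
\begin{equation}
 Y_\alpha=\frac{2\gamma_\alpha(T_R)}{3s_RH_R}\simeq6.3\times10^{-5}\,q_\alpha^2\,\frac{T_R^3\Mpl}{\Lambda^4}.
\end{equation}
The rate weights each incoming particle by its momentum, so the products have mean momentum $4.11\,T$ rather than the thermal $3.15\,T$.
One SM neutrino flavor has yield $0.0387$.
Light singlets with total yield $Y_N$ therefore contribute
\begin{equation}
 \Delta N_{\text{eff}}\simeq\frac{Y_N}{0.0387}\,\frac{4.11}{3.15}\Bigl(\frac{10.75}{106.75}\Bigr)^{1/3}\simeq16\,Y_N .
\end{equation}
In Model B this is about $10^{-4}\,(T_R/10^{12}~\text{GeV})^3$.

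In Model A, $\chi$ is a dark matter candidate.
Its mixing with active neutrinos is of order $v/M\sim10^{-17}$, so for $m_\chi\lesssim100$~keV its lifetime exceeds $10^{40}$~s and no X-ray line is visible.
The observed abundance requires $m_\chi Y_4=0.44$~eV.
For $y=0.15$ this corresponds to $T_R\simeq1$~TeV, or to $T_R\simeq3\times10^{10}$~GeV in the copy with $d=2$.
Higher reheating temperatures overproduce $\chi$.
The charges fix $Y_N=24\,Y_4$, and hence $\Delta N_{\text{eff}}\simeq0.16~\text{keV}/m_\chi$.

The Lyman-$\alpha$ limit on a thermal relic is $5.3$~keV \cite{Irsic}.
Such a relic has $0.129$ times the neutrino temperature, and matching mean velocities gives the estimate $m_\chi\gtrsim25$~keV.
If $\chi$ is the dark matter, Eq.~\eqref{splitA} then implies
\begin{equation}
 \delta m_3^2\gtrsim5\times10^{-21}~\text{eV}^2\times\frac{\xi_3}{|c_{44}|^2} .
\end{equation}
Lowering the cutoff only strengthens this bound.
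For coefficients of order one, it lies within the range accessible with IceCube point sources \cite{Carloni1}.

\section{Summary and Discussion}

An Abelian gauge symmetry with one VEV can make the Dirac masses of neutrinos small and their Majorana masses much smaller.
Compared with Ref.~\cite{FL}, the new matter fields are reduced from ten to five, no allowed operator is dropped, and the solar bounds are satisfied.
At a given cutoff, the splittings follow from the measured neutrino mass up to dimensionless coefficients.
They fall in the neutrino telescope range in Model B, and in Model A if $\chi$ is the dark matter.
Four singlets is the smallest number possible with one scalar, and Model A is the unique flavor universal four-singlet solution with three leading pairs.

The theorems assume a single cutoff and conditions (i)--(iv), with the observed mixing angles and $m_2/m_3$ treated as numbers of order one.
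We have not classified all four-singlet models with only two leading pairs.
The splittings depend steeply on $y$, as $y^{-4}$ in Model A, so the numerical predictions are orders of magnitude.
The hierarchy between the scalar VEVs and the cutoff is not explained, and baryogenesis is left open.

\end{document}
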